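\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}

\begin{center}
\large QUARK CONDENSATE IN A MAGNETIC FIELD AT THREE LOOPS.
\end{center}
\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
The weak field expansion of the quark condensate in massless QCD has been known to two loops of chiral perturbation theory. We derive the three-loop term for each flavor separately, for any number of flavors and any electric charges. For two flavors, with $\xi=eH/(4\pi F)^2$,
\[
\frac{\Sigma(H)}{\Sigma}=1+\xi\ln2+\xi^2(c_2'\ln\xi+c_2)
+\xi^3\left(-\frac{2\ln2}{9}\ln^2\xi+c_3'\ln\xi+c_3\right)+\dots
\]
The logarithms are found in closed form. The constant $c_3$ is found in closed form except for one explicit parameter-free integral, which we do not evaluate numerically. No coupling of order $p^8$ enters. The double logarithm is negative for any choice of unequal charges.
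\end{abstract}

\section{Introduction.}

The response of the QCD vacuum to an external perturbation can be calculated without a model if the perturbation is soft enough to be felt by Goldstone bosons only. The classical example is the temperature dependence of the quark condensate, which was worked out to three loops long ago \cite{GerL}. The tool is the effective Lagrangian ${\cal L}_2+{\cal L}_4+{\cal L}_6+\dots$ \cite{GL}. For $N$ flavors with charges $eq_i$ and masses $m_i$, its leading term in Euclidean space is
\be
{\cal L}_2=\frac{F^2}{4}\Tr\left[\nabla_\mu U\nabla_\mu U^\dagger-\chi(U+U^\dagger)\right],
\qquad \nabla_\mu U=\partial_\mu U-ieA_\mu[Q,U].
\label{L2}
\ee
Here $Q={\rm diag}(q_i)$ and $\chi={\rm diag}(\chi_i)$, $\chi_i=2\Sigma m_i/F^2$. The constants $F$ and $\Sigma$ are the pion decay constant and the condensate in the chiral limit at zero field.

A constant magnetic field enhances the condensate. This was seen first in the Nambu--Jona-Lasinio model \cite{Klev}. Shushpanov and Smilga \cite{SS} then found the low energy theorem of two-flavor QCD,
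\be
\Sigma(H)=\Sigma\,[1+\xi\ln2+\dots],\qquad \xi=\frac{eH}{16\pi^2F^2},\quad eH>0 .
\label{SS}
\ee
The two-loop term was calculated by Agasian and Shushpanov \cite{AS}. A nonzero pion mass was included at one loop in Ref.~\cite{CMW} and at two loops in Ref.~\cite{Werbos}, and Adhikari and Str\"umke did the two-loop calculation with three flavors \cite{AdS}. There are also two-loop results at nonzero temperature \cite{therm} and a recent study of inhomogeneous fields \cite{AT}. To our knowledge, the published results stop at two loops.

In this paper, we calculate the term of order $\xi^3$. It is the first one which involves a graph that does not factorize into one-loop integrals. It is also nonanalytic in the field, like the leading term, so that no new counterterm can contribute to it. The answer, Eq.~(\ref{main}) below, holds for all $N\ge2$ and all charges, and it distinguishes between the flavors. As a check, its ultraviolet poles reproduce for $N=2$ the known two-loop logarithms in $\gamma\gamma\to\pi^+\pi^-$ \cite{GIS}.

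\section{Feynman rules.}

The field is directed along the third axis and is treated as external. The condensate of flavor $f$ is
\be
\frac{\Sigma_f(H)}{\Sigma}=-\frac{2}{F^2}\left.\frac{\partial\epsilon_{vac}}{\partial\chi_f}\right|_{\chi\to+0}.
\label{def}
\ee
Hence only the terms linear in $\chi$ are needed in the vacuum energy. Terms of order $\chi^2$ and $\chi^2\ln\chi$ will be dropped throughout.

We work in $d=4+\eta$ dimensions, where $\delta(0)=0$. We take the renormalization scale $\mu^2=eH$ and use the units $eH=1$. The meson $ij$ has the charge $a_{ij}=q_i-q_j$ and the mass $M_{ij}^2=(\chi_i+\chi_j)/2$, and we put $b_{ij}=|a_{ij}|$. The field tensor is $f_{\mu\nu}$, $f_{12}=1$. The label $\perp$ refers to the $12$ plane and $\parallel$ to the other $d-2$ directions.

The relevant part of ${\cal L}_4$, in the $SU(N)$ basis of Ref.~\cite{BCE}, is
\begin{align}
{\cal L}_4={}&-L_0\Tr u_\mu u_\nu u_\mu u_\nu-L_1(\Tr u_\mu u_\mu)^2-L_2(\Tr u_\mu u_\nu)^2-L_3\Tr(u_\mu u_\mu)^2\nonumber\\
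&+L_4\Tr u_\mu u_\mu\Tr\chi_++L_5\Tr u_\mu u_\mu\chi_++L\sum_{ij}a_{ij}^2|U_{ij}|^2 .
\label{L4}
\end{align}
Here $U=u^2$, $u_\mu=iu^\dagger(\nabla_\mu U)u^\dagger$, $\chi_+=u^\dagger\chi u^\dagger+u\chi u$, and $L=L_9+L_{10}$. The last term is the sum of
\[
iL_9f_{\mu\nu}\Tr Q(\nabla_\mu U\nabla_\nu U^\dagger+\nabla_\mu U^\dagger\nabla_\nu U)
\quad\mbox{and}\quad -2L_{10}\Tr U^\dagger QUQ,
\]
up to a constant. To see this, integrate the first expression by parts and use $[\nabla_\mu,\nabla_\nu]U=-if_{\mu\nu}[Q,U]$. The couplings are renormalized as \cite{BCE}
\be
L_i=\kappa\left(\hat L_i+\frac{\Gamma_i}{\eta}\right),\qquad
\kappa=\frac{(4\pi e^{1-\gamma})^{-\eta/2}}{16\pi^2},\qquad
\Gamma_{0,\dots,5}=\frac N{48},\frac1{16},\frac18,\frac N{24},\frac18,\frac N8 ,
\label{ren}
\ee
where $\gamma$ is Euler's constant and $\hat L_i=16\pi^2L_i^r$. The sum $L=\kappa\hat L$ has no pole.

It is convenient to enlarge $SU(N)$ to $U(N)$. Introduce a free neutral field $\theta$ with the Lagrangian $NF^2(\partial\theta)^2/4$, and let $e^{i\theta}U$ stand for $U$ wherever $\chi$ appears. At $\chi=0$, the new field decouples. The term linear in $\chi$ gets multiplied by $\langle e^{\pm i\theta}\rangle$, which is 1 in dimensional regularization. Thus the condensates do not change. In ${\cal L}_4$ and ${\cal L}_6$, $u_\mu$ now means its traceless part, but this affects only neutral loops, which will drop out.

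We parametrize the $U(N)$ matrix as\footnote{The decoupling of the $U(1)$ mode and the general family of such parametrizations are discussed in Ref.~\cite{KNT}.}
\be
U=1-\frac{\phi^2}{F^2}+\frac{i\sqrt2\,\phi}{F}\sqrt{1-\frac{\phi^2}{2F^2}} .
\ee
The mass term is then exactly quadratic, and up to a constant
\begin{align}
{\cal L}_2={}&\frac12\Tr\left[(\nabla\phi)^2+\chi\phi^2\right]+\frac1{4F^2}\Tr\phi\nabla_\mu\phi\,\phi\nabla_\mu\phi\nonumber\\
&+\frac1{16F^4}\Tr\left[\nabla_\mu\phi\,\phi^2\nabla_\mu\phi\,\phi^2+\nabla_\mu\phi\,\phi\nabla_\mu\phi\,\phi^3\right]+\dots
\label{vert}
\end{align}
The propagator $\langle\phi_{ij}(x)\phi_{ji}(0)\rangle$ is the straight-line phase factor times \cite{Schw}
\be
G_{ij}(x)=\int_0^\infty\frac{ds}{(4\pi s)^{d/2}}\frac{bs}{\sinh bs}
\exp\left\{-M^2s-\frac{x_\parallel^2}{4s}-\frac{b\,x_\perp^2}{4}\coth bs\right\},
\label{G}
\ee
with $b=b_{ij}$ and $M=M_{ij}$. At coinciding points,
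\be
\begin{gathered}
\langle\phi_{ij}\phi_{ji}\rangle=g,\qquad \langle\nabla_\mu\phi_{ij}\,\phi_{ji}\rangle=0,\\
\langle\nabla_\mu\phi_{ij}\nabla_\nu\phi_{ji}\rangle=\tau n_{\mu\nu}-\frac{M^2g}{d}\delta_{\mu\nu}-\frac i2a_{ij}f_{\mu\nu}\,g .
\end{gathered}
\label{coin}
\ee
Here $n_{\mu\nu}=\delta^\perp_{\mu\nu}-2\delta_{\mu\nu}/d$, and we write $\sigma=n_{\mu\nu}n_{\mu\nu}=2(d-2)/d$. Both $g$ and $\tau$ follow from the one-loop energy of a complex field,
\be
E=-\left(\frac b{2\pi}\right)^{d/2}\Gamma\!\left(1-\frac d2\right)\zeta\!\left(1-\frac d2,\frac12+\frac{M^2}{2b}\right),
\qquad g=E',\qquad\tau=\frac b2\frac{\partial E}{\partial b},
\label{E}
\ee
where the prime means $\partial/\partial M^2$. At $M=0$ and up to terms of order $\eta$,
\be
g=-\kappa b\ln2,\quad g'=\kappa\left(\frac2\eta-u\right),\quad g''=\frac{\kappa\pi^2}{4b},\quad
\tau=\kappa\left(-\frac{b^2}{3\eta}+\frac T6-\frac{b^2}{12}\right),
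\label{val}
\ee
where
\be
u_{ij}=\ln\frac2{b_{ij}}+\gamma-1,\qquad T_{ij}=-b_{ij}^2\left[\ln 4b_{ij}+12\zeta'(-1)\right].
\ee
For a neutral meson, $g=O(\chi\ln\chi)$ and $\langle\nabla\phi\nabla\phi\rangle=O(\chi^2\ln\chi)$. The former always appears below with another power of $\chi$. Neutral loops may therefore be set to zero.

\section{Factorizable graphs.}

Let us close two legs of the quartic vertex in Eq.~(\ref{vert}) into a loop. Adjacent legs give zero by Eq.~(\ref{coin}). Opposite legs force the other two fields to be diagonal and hence neutral. Three graphs drop out for this reason: the figure eight with an ${\cal L}_2$ vertex, the same graph with an ${\cal L}_4$ insertion, and the chain of three loops.

The quadratic part of Eq.~(\ref{L4}) shifts $M^2_{ij}$ by $\delta_{ij}$ and multiplies the kinetic term by $1+z_{ij}$, where
\be
\delta_{ij}=\frac{4La_{ij}^2}{F^2},\qquad z_{ij}=\frac8{F^2}\left(L_4\Tr\chi+L_5M_{ij}^2\right).
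\ee
The energy of order $p^4$ is $\frac12\sum_{ij}E_{ij}$. At order $p^6$ we have $\frac12\sum_{ij}\delta_{ij}g_{ij}$ and a tree term from ${\cal L}_6$, which removes the pole of $g'$. We denote the renormalized contribution of this tree term to $\Sigma_f/\Sigma$ by $k_f\xi^2$.

Now consider the order $p^8$. There is no tree term, because it would have to be linear in $\chi$ and cubic in the field, while $f_{\mu\nu}f_{\nu\rho}f_{\rho\mu}=0$. Graphs with a single line ending in the vacuum vanish by parity. Anomalous vertices have an odd number of legs and first contribute at order $p^{10}$. Five graphs remain, and four of them factorize.

\medskip
(a) {\it The six-meson vertex.} The two differentiated fields must be contracted with each other. Only the first structure in Eq.~(\ref{vert}) can then avoid a neutral loop, and
\be
\epsilon_a=-\frac1{16F^4}\Big[\sum_{ijkl}M_{ij}^2g_{ij}g_{ik}g_{jl}+\sum_{ij}M_{ij}^2g_{ij}^3\Big].
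\label{ea}
\ee

(b) {\it The figure eight with an ${\cal L}_4$ vertex.} The terms with $L_4$ and $L_5$ give $O(\chi^2)$. In the four-derivative terms, $u_\mu\to-\sqrt2\nabla_\mu\phi/F$. The product of two tensors (\ref{coin}) equals $\sigma\tau\tilde\tau\mp\frac12a\tilde a g\tilde g$, with the upper sign when their indices are in the same order. The last term of Eq.~(\ref{L4}) has the quartic part
\[
\frac L{F^4}\sum_{ij} a_{ij}^2\left[(\phi^2)_{ij}(\phi^2)_{ji}-\phi_{ij}(\phi^3)_{ji}\right],
\]
whose average is $LF^{-4}\sum_{ijk}(a_{jk}^2-a_{ij}^2-a_{ik}^2)g_{ij}g_{ik}$. Altogether,
\begin{align}
F^4\epsilon_b={}&-4\sigma\left[(2L_0+L_3){\cal T}_1+(2L_1+L_2){\cal T}_2+L_2{\cal T}_3\right]\nonumber\\
&-(2L_3-4L_0+2L){\cal G}_1-(4L_1-2L_2){\cal G}_2 ,
\label{eb}
\end{align}
where
\[
{\cal T}_1=\sum_{ijk}\tau_{ij}\tau_{ik},\qquad{\cal T}_2=\sum_{ij}\tau_{ij}^2,\qquad{\cal T}_3=\Big(\sum_{ij}\tau_{ij}\Big)^2,
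\]
\[
{\cal G}_1=\sum_i\Big(\sum_ja_{ij}g_{ij}\Big)^2,\qquad{\cal G}_2=\sum_{ij}a_{ij}^2g_{ij}^2 .
\]

(c) {\it One loop with two ${\cal L}_4$ insertions.} Expanding $E$ at the squared mass $(M^2+\delta)/(1+z)$, we get
\be
\epsilon_c=\frac12\sum_{ij}\left[\frac12\delta_{ij}^2M_{ij}^2g''_{ij}-z_{ij}\delta_{ij}g_{ij}\right].
\label{ec}
\ee

(d) {\it One loop with an ${\cal L}_6$ vertex.} Inside the loop one may use $\nabla^2\phi=M^2\phi$ and commute the derivatives. By Lorentz invariance and power counting, every two-meson vertex then reduces to the structures $\phi\phi$ and $\nabla_\perp\phi\nabla_\perp\phi$, each with two powers of the field. Thus
\be
\epsilon_d=\frac1{2F^4}\sum_{ij}(\alpha_{ij}g_{ij}+\beta_{ij}p_{ij}),\qquad
p=\langle\nabla_\perp\phi\nabla_\perp\phi\rangle=\sigma\tau-\frac{2M^2g}{d}.
\label{ed}
\ee
The coefficients $\alpha_{ij}$ and $\beta_{ij}$ are quadratic in the charges, $\alpha_{ij}$ is linear in $\chi$, and $\beta_{ij}$ does not depend on $\chi$. They are $d$-independent linear combinations of the ${\cal L}_6$ couplings and give the tree contribution of ${\cal L}_6$ to the meson polarizabilities.

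A useful simplification occurs here. Eq.~(\ref{E}) gives $\tau'=(d-2)g/4$ at $M=0$, so that $p'=\eta g/2$. Let us express $\tau'$ through $g$ and $p'$ in all the graphs. The counterterm $\beta$ makes the total coefficient of $p'$ finite, and this term then vanishes at $d=4$. We may therefore omit $\beta$ and put $p'=0$, i.e. substitute
\be
\tau'\to\frac{g}{d-2}.
\label{rule}
\ee
What remains is renormalized by $\alpha$.

\section{The basketball graph.}

The last graph has two quartic ${\cal L}_2$ vertices joined by four lines. Number the lines in their cyclic order at the first vertex. Up to the factor $1/4F^2$, that vertex is $v=\frac12(\nabla_1\cdot\nabla_3+\nabla_2\cdot\nabla_4)$, where $\nabla_n$ acts on the line $n$.

The 24 contractions form six classes of four, according to the cyclic order at the second vertex. The reversed order gives the lines $(ij,jk,kl,li)$. The same order gives $(ij,ji,ij,ji)$. Each of the other four classes gives $(ii,ii,ij,ji)$, with different pairs of lines being opposite at the two vertices. Each class comes with the weight $-\frac12\cdot4/(4F^2)^2=-1/8F^4$.

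In all cases $M_1^2+M_3^2=M_2^2+M_4^2$. Integration by parts then gives
\be
v=\nabla_1\cdot\nabla_3-\frac\Theta4=\nabla_2\cdot\nabla_4+\frac\Theta4,\qquad
\Theta=K_1+K_3-K_2-K_4,
\ee
where $K_n=M_n^2-\nabla_n^2$ turns the line $n$ into a delta function.

In the first two classes we use one form of $v$ at each vertex. Let $\hat g_n$ be the product of the three $g$'s other than $g_n$. Moving the derivatives off the delta function and using Eq.~(\ref{coin}), we find that the terms linear in $\Theta$ give $-\frac14\sum_nM_{n+2}^2\hat g_n$, while the quadratic term gives $+\frac18\sum_nM_{n+2}^2\hat g_n$. Summed over flavors and multiplied by $-1/8F^4$, these terms cancel $\epsilon_a$. The phase factors cancel in the remaining integral, which is
\be
X(1,2,3,4)=\int d^dx\,P_{13}P_{24},\qquad
P_{mn}=\partial_\mu G_m\partial_\mu G_n-\frac{a_ma_n}{4}x_\perp^2G_mG_n .
\label{X}
\ee

In the other four classes, all the contact terms contain a neutral loop and drop out. We use $\nabla_1\cdot\nabla_3$ at one vertex and $\nabla_2\cdot\nabla_3$ at the other. The gradients of the neutral propagators are radial, so the integral is $\int d^dx\,(\partial_rG_{ii})^2G_{ij}\partial_r^2G_{ij}$, with $r=|x|$. To first order in $\chi$,
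\[
(\partial_rG_{ii})^2=h^2r^2\left(1-\frac{\chi_ir^2}{d-2}\right),\qquad h=\frac1{\Omega r^d},\qquad\Omega=\frac{2\pi^{d/2}}{\Gamma(d/2)} .
\]
Writing $G\partial_r^2G=\frac12\partial_r^2G^2-(\partial_rG)^2$ and integrating twice by parts in $r$, we bring the integral to the form $\frac12Y_{ij}-X(ii,ii,ij,ji)$, where
\be
Y_{ij}=\int d^dx\,h^2\left[d(d-1)-(d-3)\chi_ir^2\right]G_{ij}^2 .
\label{Y}
\ee
The sum of $\epsilon_a$ and the basketball graph is thus $-{\cal B}/8F^4$, with
\be
{\cal B}=\sum_{ijkl}X(ij,jk,kl,li)+\sum_{ij}\left[X(ij,ji,ij,ji)-4X(ii,ii,ij,ji)+2Y_{ij}\right].
\label{B}
\ee
Terms in which all lines are neutral have no scale and are omitted. The other terms converge exponentially at large $r$. Neutral propagators enter them only through their gradients, so the expansion to first order in $\chi$ is infrared safe.

\subsection*{Short distances.}

To extract the ultraviolet poles, we split the propagator into singular and regular parts, $G=S+R$, in the spirit of Refs.~\cite{JO,BCE,GerL}. The small $s$ expansion of Eq.~(\ref{G}) gives
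\be
S=\Delta_0-M^2\Delta_1-\frac{b^2}{12}(2\Delta_2+x_\perp^2\Delta_1)+\frac{M^2b^2}{12}(2\Delta_3+x_\perp^2\Delta_2)+\dots,
\ee
\[
\Delta_{-1}=2h,\qquad\Delta_n=\frac{r^2\Delta_{n-1}}{2(d-2-2n)},\qquad\partial_\mu\Delta_n=-\frac{x_\mu}{2}\Delta_{n-1}.
\]
The regular part is a Taylor series, $R=g+R_2+R_4+R_6+\dots$, with
\[
R_2=-\frac\tau2n_{\mu\nu}x_\mu x_\nu+\frac{M^2gr^2}{2d},\qquad
\left(\partial^2-\frac{b^2x_\perp^2}{4}-M^2\right)R=0 .
\]
With the rule (\ref{rule}), the part of $R_2$ linear in $M^2$ is $M^2gx_\parallel^2/2(d-2)$. Denote angular averages by a bar and put $D=d(d+2)$. Then $\overline{x_\perp^2}=2r^2/d$ and $\overline{x_\perp^4}=8r^4/D$. Using also the equation for $R$, we find the terms which will be needed:
\be
\overline{R_2}=\frac{M^2gr^2}{2d},\quad\overline{x_\perp^2R_2}=\frac{M^2gr^4}{D},\quad
\overline{R_4}=\frac{b^2gr^4}{8D},\quad\overline{R_6}=\frac{b^2M^2gr^6}{16D(d+4)} .
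\label{av}
\ee

The radial integration produces a pole from the terms that behave as $r^{-4}$ at $d=4$. Terms with three or four factors of $R$ are less singular. Terms with no $R$ are even in the field, and by dimensions none of those linear in $\chi$ behaves as $r^{-4}$. We are left with two cases.

\medskip
{\it Two factors of $R$.} These terms are proportional to $h^2r^4$. In $X$, an adjacent pair of lines has the coefficient $2\sigma\tau_1\tau_2/D$, and an opposite pair has $\sigma\tau_1\tau_3/d-a_1a_3g_1g_3/2d$. In $Y$, the coefficient is $d(d-1)(2\sigma\tau^2+b^2g^2)/4D$. Since $\sum_{ij}a_{ij}g_{ij}=0$, the total coefficient in Eq.~(\ref{B}) is
\be
{\cal A}=\sigma\left[\frac{8N}{D}{\cal T}_1+\left(\frac2d+\frac{d-1}{d+2}\right){\cal T}_2+\frac2d{\cal T}_3\right]+\frac{\eta(d+1)}{2D}{\cal G}_2 .
\label{A}
\ee

{\it One factor of $R$.} These terms are proportional to $h^3r^8$. Put $R$ on the line 1 of $X$. In increasing powers of $r^2$, $P_{13}=V_0+V_1+V_2$ and $P_{24}=W_0+W_1+W_2$, where
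\begin{align*}
V_0&=-2hR_2,\qquad V_1=-4hR_4+M_3^2\Delta_0R_2-\tfrac14a_1a_3x_\perp^2\Delta_0g_1,\\
V_2&=-6hR_6+2M_3^2\Delta_0R_4+\tfrac1{12}b_3^2(2\Delta_1+x_\perp^2\Delta_0)R_2
-\tfrac14a_1a_3x_\perp^2(\Delta_0R_2-M_3^2\Delta_1g_1),\\
W_0&=h^2r^2,\qquad W_1=-\tfrac12(M_1^2+M_3^2)hr^2\Delta_0,\\
W_2&=-\tfrac1{24}(b_2^2+b_4^2)h\left[2(r^2-2x_\perp^2)\Delta_1+r^2x_\perp^2\Delta_0\right]-\tfrac14a_2a_4x_\perp^2\Delta_0^2 .
\end{align*}
In $V_2$ we used the fact that the relevant part of $R_2$ does not depend on $x_\perp$. With Eq.~(\ref{av}), the part of $\overline{V_2W_0+V_1W_1+V_0W_2}$ linear in $\chi$ is $h^3r^8g_1C_X/D$, where
\begin{align}
C_X={}&b_1^2\left[\frac{M_1^2+2M_3^2}{4(d-2)}-\frac{3M_1^2}{8(d+4)}\right]+\frac{b_3^2M_1^2}{8(d-4)}\nonumber\\
&+\frac{(b_2^2+b_4^2)M_1^2}{24}\left[\frac1{d-4}+\frac2{d-2}\right]+\frac{a_2a_4M_1^2}{2(d-2)^2}\nonumber\\
&+\frac{a_1a_3}{4(d-2)}\left[\frac{(d+2)M_3^2}{d-4}+\frac{(d+2)(M_1^2+M_3^2)}{d-2}-M_1^2\right].
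\label{CX}
\end{align}
For $Y$, the relevant terms of $\overline{SR}$ are
\[
\frac{hr^6b^2g}{D(d-2)}\left[wM^2r^2-\frac1{d-6}\right],
\]
\[
w=\frac1{16(d+4)}-\frac5{48(d-4)}+\frac{d+2}{24(d-6)(d-8)} .
\]
In the sum over $i,j$, the mass $\chi_i$ may be replaced by $M_{ij}^2$. The analog of $C_X$ is then
\be
C_Y=\frac{2b^2M^2}{d-2}\left[d(d-1)w+\frac{d-3}{d-6}\right].
\label{CY}
\ee

It remains to sum over flavors. For a given pair $ij$, define
\be
Q_1=\sum_k(a_{ik}^2+a_{jk}^2),\qquad Q_2=a_{ij}^2,\qquad Q_3=\sum_{kl}a_{kl}^2 .
\ee
The first term of Eq.~(\ref{B}) gives $4\sum_{kl}C_X$. In this sum
\[
\sum b_3^2=Q_3,\qquad\sum(b_2^2+b_4^2)=NQ_1,\qquad\sum M_3^2=N\Tr\chi,
\]
\[
2\sum a_2a_4=N^2Q_2-NQ_1+Q_3,
\]
and the terms with $a_1a_3$ vanish by antisymmetry. In units of $M^2Q_2$, the two remaining integrals $X$ in Eq.~(\ref{B}) together give
\[
\frac3{2(d+4)}+\frac7{2(d-4)}-\frac4{d-2}+\frac{10}{(d-2)^2}=\frac7{2\eta}+\frac{11}{16}-\frac{195}{128}\eta+\dots,
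\]
and $2Y$ gives $-\frac5{2\eta}-\frac{13}{48}-\frac{139}{384}\eta+\dots$. The total is $h^3r^8\sum_{ij}g_{ij}C_{ij}/D$, where, up to $O(\eta^2)$ and with $M=M_{ij}$,
\begin{align}
C_{ij}={}&M^2NQ_1\left(\frac1{6\eta}-\frac1{12}+\frac\eta6\right)+M^2Q_2\left(\frac1\eta+\frac5{12}-\frac{181}{96}\eta\right)\nonumber\\
&+M^2Q_3\left(\frac1{2\eta}+\frac14-\frac\eta4\right)+M^2N^2Q_2\left(\frac9{16}-\frac{61}{128}\eta\right)\nonumber\\
&+NQ_2\Tr\chi\left(1-\frac\eta2\right).
\label{C}
\end{align}

\subsection*{The finite part.}

Cut out a small ball $r<r_0$. Outside it, one can put $d=4$. Inside, the series above are integrated term by term. The more singular terms give inverse powers of $r_0$ times polynomials in $\ln r_0$, and these cancel the same terms of the outer integral. They leave no constant behind, since $S+R$ is finite at $d=4$ order by order in $r$.

We write the integral of the $r^{-4}$ terms as an integral over $r<\rho$, with $\rho$ fixed, plus a polynomial in $\ln(r_0/\rho)$ without a constant term. The radius $\rho$ is at our disposal, and we choose $\rho^{-\eta}/\Omega=8\kappa$. Then
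\[
\int_{r<\rho}d^dx\,h^2r^4=-\frac{8\kappa}{\eta},\qquad
\int_{r<\rho}d^dx\,h^3r^8=-\frac{32\kappa^2}{\eta},\qquad \rho|_{d=4}=2e^{1-\gamma}.
\]
It follows that
\be
-\frac{\cal B}{8}=\frac{\kappa{\cal A}}{\eta}+\frac{4\kappa^2}{\eta D}\sum_{ij}g_{ij}C_{ij}-\frac18\,{\rm fp}\,{\cal B}.
\label{Bres}
\ee
The symbol fp denotes the Hadamard finite part. One integrates over $r>r_0$ at $d=4$ and keeps the constant term of the expansion in powers of $r_0$ and $\ln(r_0/\rho)$. We define
\be
J_f=\frac{(16\pi^2)^3}{4}\left.\frac{\partial\,{\rm fp}\,{\cal B}}{\partial\chi_f}\right|_{\chi=0}.
\label{J}
\ee
This is a finite number that depends only on the quark charges.

\section{Renormalization and the condensate.}

Add the first term of Eq.~(\ref{Bres}) to Eq.~(\ref{eb}) and use Eq.~(\ref{ren}). All the poles in front of the nonlocal products ${\cal T}_n$ and ${\cal G}_n$ cancel, as they must. The sum is $\kappa$ times
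\begin{align}
&-4\sigma\left[\Big(A_1-\frac{19N\eta}{1728}\Big){\cal T}_1+\Big(A_2-\frac{5\eta}{1152}\Big){\cal T}_2+\Big(A_3-\frac\eta{128}\Big){\cal T}_3\right]\nonumber\\
&-B_1{\cal G}_1-\Big(B_2+\frac{13\eta}{576}\Big){\cal G}_2 ,
\label{sum}
\end{align}
where
\be
\begin{gathered}
A_1=2\hat L_0+\hat L_3+\frac{5N}{144},\quad A_2=2\hat L_1+\hat L_2+\frac1{96},\quad A_3=\hat L_2+\frac1{32},\\
B_1=2\hat L_3-4\hat L_0+2\hat L,\qquad B_2=4\hat L_1-2\hat L_2-\frac5{48}.
\end{gathered}
\ee
The terms of order $\eta$ are kept because $\tau$ and $g'$ have poles.

With the rule (\ref{rule}), the parts of the five products linear in $\chi$ take the form $\sum_{ij}g_{ij}(\dots)_{ij}$. The coefficients are
\begin{align*}
\sigma{\cal T}_1:&\ \ \frac2dM^2\sum_k(\tau_{ik}+\tau_{jk}),\qquad
\sigma{\cal T}_2:\ \ \frac4dM^2\tau_{ij},\qquad
\sigma{\cal T}_3:\ \ \frac4dM^2\sum_{kl}\tau_{kl},\\
{\cal G}_1:&\ \ a_{ij}\sum_k(a_{ik}M_{ik}^2g'_{ik}-a_{jk}M_{jk}^2g'_{jk}),\qquad
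{\cal G}_2:\ \ 2Q_2M^2g'_{ij}.
\end{align*}
We substitute Eq.~(\ref{val}) for $\tau$ and $g'$, leaving the overall finite factor $g_{ij}$ unexpanded. We then add the last term of Eq.~(\ref{ec}) and the second term of Eq.~(\ref{Bres}), where $1/D=\frac1{24}(1-\frac5{12}\eta+\frac{19}{144}\eta^2+\dots)$. The pole part of the coefficient of $\kappa^2g_{ij}/F^4$ is $Z^{(2)}/\eta^2+(Z^{(1)}+Z^{(L)})/\eta$, with
\begin{align}
Z^{(2)}={}&\frac{M^2}{36}(NQ_1+6Q_2+3Q_3),\nonumber\\
Z^{(1)}={}&M^2\left[-\frac{NQ_1}{432}+\left(\frac{31}{72}+\frac{3N^2}{32}\right)Q_2+\frac{7Q_3}{144}\right]+\frac N6Q_2\Tr\chi,\nonumber\\
Z^{(L)}={}&\frac{2M^2}{3}\left[(2\hat L_0+\hat L_3)Q_1+(14\hat L_2-20\hat L_1)Q_2+2\hat L_2Q_3\right]\nonumber\\
&-2B_1a_{ij}\sum_k(a_{ik}M_{ik}^2-a_{jk}M_{jk}^2)-2\hat LQ_2(\Tr\chi+NM^2).
\label{poles}
\end{align}
These poles are polynomials in the charges. They are removed by the standard subtraction \cite{BCE},
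\[
\alpha_{ij}=\kappa^2\left[\hat\alpha_{ij}-\frac{2Z^{(2)}}{\eta^2}-\frac{2(Z^{(1)}+Z^{(L)})}{\eta}\right].
\]
Replacing $\hat L_i$ by $\Gamma_i$ in $Z^{(L)}$ gives $2Z^{(2)}$, which is Weinberg's consistency condition \cite{Wein,BCE}. The finite coefficient of $\kappa^2g_{ij}/F^4$ is
\begin{align}
Z_{ij}={}&\frac{\hat\alpha_{ij}}{2}-\frac{M^2}{3}\Big[A_1\sum_k(T_{ik}+T_{jk})+2A_2T_{ij}+2A_3\sum_{kl}T_{kl}\Big]\nonumber\\
&+B_1a_{ij}\sum_k(a_{ik}M_{ik}^2u_{ik}-a_{jk}M_{jk}^2u_{jk})+2B_2Q_2M^2u_{ij}\nonumber\\
&-16\hat LQ_2(\hat L_4\Tr\chi+\hat L_5M^2)-\frac{11N}{72}Q_2\Tr\chi\nonumber\\
&+M^2\left[\frac{155N}{5184}Q_1-\left(\frac{721}{1728}+\frac{91N^2}{768}\right)Q_2-\frac{101}{1728}Q_3\right].
\label{Z}
\end{align}
Here $T$ and $au$ are understood to vanish for a neutral pair.

Adding the lower orders, the first term of Eq.~(\ref{ec}) and the finite part (\ref{J}), we obtain from Eq.~(\ref{def})
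\be
\boxed{\begin{aligned}
\frac{\Sigma_f(H)}{\Sigma}={}&1+\xi\ln2\sum_jb_{fj}+\xi^2\Big[4\hat L\sum_jb_{fj}^2u_{fj}+k_f\Big]\\
&+\xi^3\Big[2\ln2\sum_{ij}b_{ij}\frac{\partial Z_{ij}}{\partial\chi_f}-2\pi^2\hat L^2\sum_jb_{fj}^3+J_f\Big]+O(\xi^4\ln^4\xi).
\end{aligned}}
\label{main}
\ee

All the couplings in Eq.~(\ref{main}) are taken at $\mu^2=eH$, and the logarithms of the field reside in their running. The bare couplings do not depend on $\mu$, whence
\be
\mu\frac{d\hat L_i}{d\mu}=-\Gamma_i,\qquad\mu\frac{dk_f}{d\mu}=-8\hat L\sum_jb_{fj}^2,\qquad
\mu\frac{d\hat\alpha_{ij}}{d\mu}=2Z^{(L)}+4Z^{(1)}.
\label{RG}
\ee
In terms of the couplings at a fixed hadronic scale $\mu$, with $\ell=\ln(\mu^2/eH)$, one should therefore substitute in Eq.~(\ref{Z})
\be
\hat L_i\to\hat L_i+\frac{\Gamma_i}{2}\ell,\qquad
\hat\alpha_{ij}\to\hat\alpha_{ij}-(Z^{(L)}+2Z^{(1)})\ell-\frac12Z^{(2)}\ell^2 .
\label{run}
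\ee
In particular, the double logarithm in $\Sigma_f/\Sigma$ is
\be
-\frac{\ln2}{72}\,\xi^3\ell^2\sum_jb_{fj}\,(NQ_1+6Q_2+3Q_3)_{fj}.
\label{LL}
\ee
It contains no low energy constants other than $F$. It is strictly negative unless all the quarks have the same charge.

\section{Two and three flavors.}

For $N=2$ and $q_u-q_d=1$, we have $Q_1=Q_3=2$ and $Q_2=1$. Consider the average of the two condensates, so that $\chi_u=\chi_d=M^2$. The usual $SU(2)$ couplings $\hat l_i=16\pi^2l_i^r$ are \cite{BCE}
\[
\hat l_1=4\hat L_1+2\hat L_3-2\hat L_0,\qquad\hat l_2=4(\hat L_0+\hat L_2),\qquad
\hat L=\frac{\bar l_6-\bar l_5}{12}\equiv\frac{\bar l_\Delta}{12}.
\]

The couplings $\hat\alpha$, $\hat L_4$ and $\hat L_5$ enter only through the tree contribution of order $M^2H^2$ to the squared mass of the charged pion. In terms of the magnetic polarizability $\beta_1$, the shift of the squared mass is $-4\pi M_\pi\beta_1H^2$. Comparing with Eqs.~(6.2) and (6.3) of Ref.~\cite{GIS}, we identify
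\be
\hat\alpha_{ud}-32\hat L(2\hat L_4+\hat L_5)M^2=\frac12a_1^rM^2,
\ee
where $a_1^r$ is the order $p^6$ constant of that paper.\footnote{Ref.~\cite{GIS} uses $Q=\tau^3/2$. The loops depend only on charge differences, so the isoscalar part of $Q$ merely adds scale independent constants to $a_1^r$ and $k_f$.} Eqs.~(\ref{poles}) and (\ref{RG}) then predict
\be
\mu\frac{da_1^r}{d\mu}=-\frac{40}{3}\hat l_1+12\hat l_2-32\hat L+\frac{337}{27}.
\label{check}
\ee

This can be compared with the two-loop calculation of $\gamma\gamma\to\pi^+\pi^-$. According to Eq.~(5.4) of Ref.~\cite{GIS}, the combination
\[
a_1^r+\frac19\left[4l^2+l\left(-10\bar l_1+18\bar l_2-12\bar l_\Delta+\frac{337}{6}\right)\right],\qquad l=\ln\frac{M_\pi^2}{\mu^2},
\]
is scale independent. Here $\bar l_1=6\hat l_1-l$ and $\bar l_2=3\hat l_2-l$. Differentiating it, one finds exactly Eq.~(\ref{check}). Nothing from that calculation was used in deriving Eq.~(\ref{poles}), and every term of Eqs.~(\ref{A}) and (\ref{CX}) contributes to the number $337/27$. The comparison tests the poles. The rational terms of Eq.~(\ref{Z}) come from the next order in $\eta$ of the same expressions and are not tested by it.

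With the couplings at a fixed scale, the two-flavor result is
\be
\frac{\Sigma_u+\Sigma_d}{2\Sigma}=1+\xi\ln2+\xi^2\left[4\hat L(\ell+u)+k\right]+\xi^3{\cal C}+O(\xi^4\ln^4\xi),
\label{two}
\ee
where $k=(k_u+k_d)/2$ and
\begin{align}
{\cal C}=2\ln2\,\Big\{&-\frac{\ell^2}{9}+\ell\Big(\frac53\hat l_1-\frac32\hat l_2+4\hat L-\frac{337}{216}-\frac{2T}{9}\Big)\nonumber\\
&+\frac{a_1^r}{4}-\frac T3\Big(\hat l_1+\frac32\hat l_2+\frac{41}{144}\Big)+u\Big(2\hat l_1-\hat l_2+4\hat L-\frac5{24}\Big)\nonumber\\
&-\frac{3887}{2592}\Big\}-2\pi^2\hat L^2+J .
\label{c3}
\end{align}
Now $u=\ln2+\gamma-1\approx0.270$ and $T=-2\ln2-12\zeta'(-1)\approx0.599$. The $\xi^2$ term agrees with the chiral limit of Eq.~(23) in Ref.~\cite{Werbos}.

The integrals $X(ii,ii,ij,ji)$ cancel in Eq.~(\ref{B}) for $N=2$, and the number $J$ is
\begin{align}
J=\frac1{32\pi^2}\frac{\partial}{\partial M^2}\,{\rm fp}\!\int d^4x\,\Big\{&\Big[(\partial\hat G)^2-\frac{x_\perp^2}{4}\hat G^2\Big]^2+\frac{64}{r^8}(12-M^2r^2)\hat G^2\nonumber\\
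&+\frac{64}{r^6}\Big(1-\frac{M^2r^2}{2}\Big)\Big[(\partial\hat G)^2+\frac{x_\perp^2}{4}\hat G^2\Big]\Big\}\Big|_{M=0},
\end{align}
where $\hat G$ is $16\pi^2$ times the function (\ref{G}) at $d=4$ and $b=1$.

The central values quoted in Ref.~\cite{GIS} are $\bar l_1=-0.4$, $\bar l_2=4.3$ and $\bar l_\Delta=3.0$. With them and $\mu=770$ MeV,
\[
{\cal C}\approx-0.15\,\ell^2-3.0\,\ell+{\rm const}.
\]
The two-loop logarithm has the coefficient $4\hat L\approx+1.0$. For $eH<\mu^2$, the three-loop logarithms thus work against the enhancement found in the two lower orders.

The loops are symmetric under $u\leftrightarrow d$. The difference $\Sigma_u-\Sigma_d$ comes from the couplings $k_f$ and $\hat\alpha$ alone, and by Eq.~(\ref{RG}) their flavor-odd parts do not run. This difference therefore contains no logarithms through order $\xi^3$.

For three massless quarks with the physical charges, each charged pair has $Q_1=3$, $Q_2=1$ and $Q_3=4$. The $u$ quark has two partners of a different charge, while $d$ and $s$ have one each. The terms $\xi^3\ell^2$ in $\Sigma_f/\Sigma$ have the coefficients
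\be
-\frac34\ln2\quad(f=u),\qquad\qquad-\frac38\ln2\quad(f=d,s).
\ee
The single logarithms and the constants are given by Eqs.~(\ref{Z}), (\ref{main}) and (\ref{run}).

\section{Discussion.}

Eq.~(\ref{main}) rests on the same assumptions as Eq.~(\ref{SS}): chiral symmetry is spontaneously broken, the photon field is external, and $M_{ij}^2\ll eH\ll(4\pi F)^2$. It carries the expansion one full order beyond Refs.~\cite{AS,Werbos,AdS} in the chiral limit. The coefficients of $\xi^3\ln^2\xi$ and $\xi^3\ln\xi$ are fixed by $F$ and the couplings of order $p^4$. The constant term needs, in addition, only a coupling which already appears in the meson polarizabilities at two loops.

The poles (\ref{poles}) also give the two-loop renormalization of that coupling for any $N$ and any charges. The leading logarithms of $\gamma\gamma\to\pi\pi$ for $N$ flavors were studied earlier in Ref.~\cite{BKL}.

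One step is left undone. The numbers $J_f$ are defined by explicit integrals, but we have found no closed form for them and have not computed them numerically. They do not affect the logarithms. They would be needed, together with a better knowledge of $k_f$ and $a_1^r$, for a numerical prediction with the full accuracy of Eq.~(\ref{main}).

A comparison with lattice data at physical quark masses, such as those of Ref.~\cite{Ding}, would also require the dependence on $M_\pi^2/eH$, which is important already at one loop \cite{CMW}. Finally, the negative sign in Eq.~(\ref{LL}) does not signal restoration of chiral symmetry. Wherever the expansion is reliable, the linear term dominates and the condensate grows with the field.

\end{document}
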